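\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=26mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
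\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Finite Nichols algebras of Tambara--Yamagami type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16T05, 18M20}
\keywords{Nichols algebra, Tambara--Yamagami category, metaplectic category}

\begin{abstract}
We determine the finite Nichols algebras in the twisted sector of the $\Z_2$-crossed Tambara--Yamagami categories over nonzero abelian groups of odd order. This answers a question of Lentner: the only one is the Fomin--Kirillov algebra of dimension $12$. We then rescale the braiding by a root of unity of order prime to that of the group, and show that a cyclic group can give a finite Nichols algebra only if its order is at most $7$. The bound is attained by a new Nichols algebra, generated by an object of dimension $\sqrt7$. It has three defining relations and dimension $64+24\sqrt7$.
\end{abstract}

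\maketitle

\section{Introduction}

Nichols algebras are the main ingredient in the classification of pointed Hopf algebras \cite{AS}, and a finite Nichols algebra in any braided fusion category produces a nonsemisimple finite tensor category. The finite ones are known for diagonal braidings \cite{H} and for simple Yetter--Drinfeld modules whose support generates a finite solvable group \cite{HMV,AHV}. Far less is known when the ambient category has no fiber functor. Lentner \cite[Section 5.3]{Len} asks for the Nichols algebras in the twisted sectors of graded extensions. He singles out the case where $\Z_2$ acts by $-1$ on an abelian group $\Gamma$ of odd order $N$. The extension is then a Tambara--Yamagami category \cite{TY}, depending on a quadratic form $Q$ on $\Gamma$, and its twisted sector has a single simple object, of dimension $\sqrt N$.

The braid group acts on the tensor powers of this object through the Gaussian representations of Goldschmidt and Jones \cite{GJ}. The eigenvalues of the braiding are $qQ(a)$, $a\in\Gamma$, where $q^4=(-1)^{(N-1)/2}$. If $Q$ is hyperbolic, these representations come from a dihedral rack. That case is covered by the theorems of Heckenberger, Meir and Vendramin \cite{HMV} and of Andruskiewitsch, Heckenberger and Vendramin \cite{AHV}, which are the closest earlier results. For the other forms no rack is given, and if $N$ is not a square the generator does not even have integral dimension.

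We prove three results. First, for $\Gamma\ne0$ the Nichols algebra is finite exactly when $(\Gamma,Q)$ is the hyperbolic plane over $\F_3$ and $q=-1$ (Theorem \ref{T1}). This settles the Tambara--Yamagami case of Lentner's problem. Second, tensoring with an invertible object turns $q$ into an arbitrary root of unity. If its order is prime to $N$ and $\Gamma\neq0$ is cyclic or anisotropic, then finiteness forces $N\in\{3,5,7\}$ (Theorem \ref{T2}). Third, for $N=7$ and $q=-1$ the Nichols algebra is indeed finite, with Hilbert series
\[
(1+x^2)^3\big((1+x^2)^3+\sqrt7\,x(1+x^2+x^4)\big)
\]
(Theorem \ref{T3}). We have not found this algebra in the literature.

The proofs rest on a comparison of two properties of the Hilbert series $H$ of a finite Nichols algebra. Its zeros are roots of unity, and only objects with a prescribed twist contribute to $1/H$. In our situation these properties yield a linear relation among three coprime polynomials whose zeros are roots of unity. We analyse this relation $p$-adically for the first result, and with Landau's theorem for the second. For the third, reduction modulo $7$ bounds the dimension from above, and the same relation bounds it from below through Pell's equation. The two bounds coincide.

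The paper is organized as follows. Section 2 collects the preliminaries. Section 3 establishes the two properties of Hilbert series. In Section 4 we compare the Nichols algebras attached to different groups and derive the polynomial relation. The classification results are proved in Section 5, and Section 6 treats the new example.

We work over $\C$. Associativity constraints are suppressed, and $\dim$ denotes the Frobenius--Perron dimension. The structure maps of a Hopf algebra are written $\mu,\eta,\Delta,\varepsilon,\cS$.

\section{Preliminaries}

This section fixes the notation and describes the braid operators explicitly. Our reference for tensor categories is \cite{EGNO}.

\subsection{Nichols algebras in ribbon fusion categories}\label{ss:nichols}
Let $\cC$ be a ribbon fusion category with positive dimensions, braiding $c$ and twists $\theta_W$. By Vafa's theorem the twists have finite order. Fix a simple object $X$ and write $\theta$ for the scalar $\theta_X$. Let $\sigma_i$ be the braiding of the factors $i,i+1$ of $X^{\ot n}$, and let $\Omega_n$ be the quantum symmetrizer. The \emph{Nichols algebra} of $X$ is the graded Hopf algebra
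\[
B=\B(X)=\bigoplus_{n\ge0}B_n,\qquad B_n=X^{\ot n}/\ker\Omega_n .
\]
It has no nonzero primitive subobject in degree at least $2$. We call $B$ \emph{finite} if $B_n=0$ for large $n$. Its \emph{Hilbert series} is $H(x)=\sum_n\dim(B_n)x^n$. The homogeneous components of a coproduct are denoted by $\Delta_{i,j}$.

Since $\cS\mu=\mu c(\cS\ot\cS)$, the antipode on $B_n$ is induced by $(-1)^n$ times the half twist braid. Hence
\begin{equation}\label{eq:S2}
\cS^2|_{B_n}=\theta^{-n}\theta_{B_n}.
\end{equation}
The object of integrals of a Hopf algebra in $\cC$ is invertible \cite{BKLT}. We use this in the following form.

\begin{lemma}\label{L:int}
In a finite connected graded Hopf algebra in $\cC$, the largest subobject killed by right multiplication with the part of positive degree is invertible. In particular, it is the top component.
\end{lemma}

\subsection{Tambara--Yamagami categories}
Let $\Gamma$ be an abelian group of odd order $N$, and let $Q\colon\Gamma\to\C^\times$ be a quadratic form such that $\chi(a,b)=Q(a+b)Q(a)^{-1}Q(b)^{-1}$ is nondegenerate. An element $a$ is \emph{isotropic} if $Q(a)=1$, and $\Gamma$ is \emph{anisotropic} if $0$ is its only isotropic element. The Gauss sum $g=\sum_aQ(a)^{-1}$ satisfies $g^2=(-1)^{(N-1)/2}N$.

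For a sign $\epsilon$, the Tambara--Yamagami category $\cT$ has simple objects $a\in\Gamma$ and $m$, with $a\ot m=m\ot a=m$ and $m\ot m=\bigoplus_aa$. The associator of $m\ot m\ot m$ is the matrix $\epsilon N^{-1/2}\chi(a,b)^{-1}$. The category $\cT$ is $\Z_2$-crossed braided for the action $a\mapsto-a$. Its equivariantization $\cM$ is a modular category with positive dimensions, and it has the following properties; see \cite[Section 5]{GNN}, \cite{Gal} and \cite[Section 4]{GLM2}.
\begin{itemize}
\item[(M1)] The simple objects of the untwisted sector are two invertible objects over $0$, both with self-braiding $1$, and one object over $a\oplus(-a)$ for each pair $\pm a\neq0$. The twist of a simple object whose image in $\cT$ contains $a$ is $Q(a)^2$.
\item[(M2)] The twisted sector has two simple objects $X_\pm$, both over $m$. The braiding of $X_\pm$ acts on $a\subset m\ot m$ by $\pm q_0Q(a)$, where $q_0^2=\epsilon g/\sqrt N$. The twist of $X_\pm$ has square $q_0^{-2}$.
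\end{itemize}

Let $\lambda$ be a root of unity of order $\ell$. Let $\mathcal P$ be the category of $\Z_\ell$-graded vector spaces with braiding $\lambda^{ij}$ and twist $\lambda^{i^2}$, and let $\C_1$ be the line of degree $1$. Put
\[
\cC=\cM\boxtimes\mathcal P,\qquad X=X_\pm\boxtimes\C_1,\qquad q=\pm q_0\lambda .
\]
Then $\theta^2=q_0^{-2}\lambda^2$. There is a faithful tensor functor $\cC\to\cT$ sending $X$ to $m$, and we use it freely to compute with objects and morphisms of $\cC$.

\begin{definition}
The Nichols algebra $\B(X)$ is denoted by $\B(\Gamma,Q,q)$. We call $q$ \emph{natural} if $q^4=(-1)^{(N-1)/2}$.
\end{definition}

The four natural values are those given by the objects $X_\pm$ of $\cM$ for $\epsilon=\pm1$. For them we always take $\lambda=1$.

\subsection{Gaussian braid operators}\label{ss:gauss}
Let $u_i(a)$ act on the summand $b$ of the factors $i,i+1$ of $m^{\ot n}$ by $\chi(a,b)$. Then
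\begin{equation}\label{eq:u}
u_i(a)u_i(b)=u_i(a+b),\qquad u_i(a)u_{i+1}(b)=\chi(a,b)^{-1}u_{i+1}(b)u_i(a),
\end{equation}
and $u_i(a)$ commutes with $u_j(b)$ for $|i-j|>1$. The monomials $u_1(a_1)\cdots u_{n-1}(a_{n-1})$ form a basis of $\mathcal A_n(\Gamma)=\End(m^{\ot n})$. By (M2),
\begin{equation}\label{eq:sigma}
\sigma_i=\frac qg\sum_{a\in\Gamma}Q(a)^{-1}u_i(a).
\end{equation}

The even part of the tensor algebra $T(X)$ is the free $\Gamma$-graded algebra on a basis $(f_a)_{a\in\Gamma}$ of $m\ot m$, and $u_2(d)$ sends $f_af_b$ to $f_{a-d}f_{b+d}$. The space $V=\Hom(m,m^{\ot3})$ has a basis, also written $(f_a)$, indexed by the summands of the first two factors. On $V$ we have $\sigma_i=qT_i$, where
\[
T_1f_a=Q(a)f_a,\qquad T_2f_a=g^{-1}\sum_bQ(a-b)^{-1}f_b .
\]
These operators are unitary. Put $S=T_1T_2T_1$, $U=T_1T_2$ and $\Pi f_a=f_{-a}$. Then
\begin{equation}\label{eq:S}
Sf_a=g^{-1}\sum_b\chi(a,b)f_b,\qquad S^2=U^3=(-1)^{(N-1)/2}\,\Pi .
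\end{equation}
Let $V^\pm$ be the eigenspaces of $\Pi$. They have dimensions $(N\pm1)/2$ and are stable under $T_1$ and $T_2$.

A nonzero vector $v=\sum_av(a)f_a\in V$ determines a copy of $m$ in $m^{\ot3}$. Its tensor products with $m$ on the right and on the left are spanned, respectively, by
\begin{equation}\label{eq:shift}
\sum_av(a)f_af_{d-a}\qquad\text{and}\qquad\sum_b(S^{-1}v)(b)f_{d-b}f_b\qquad(d\in\Gamma).
\end{equation}

\begin{lemma}\label{L:tr}
Let $N\ge5$ be prime. The traces of $S$ and $U$ on $V^+$ and on $V^-$ have absolute value at most $1$. The trace of $U$ on $V$ is $(-1)^{(N-1)/2}$.
\end{lemma}
\begin{proof}
Write $Q(a)=\zeta^{a^2}$ with $\zeta$ of order $N$. The traces of $S$, $S\Pi$, $U$, $U\Pi$ on $V$ are $g^{-1}\sum_a\zeta^{ka^2}$ with $k=2,-2,1,-3$. All four have absolute value $1$, and the third is $\bar g/g$.
\end{proof}

\section{Hilbert series of Nichols algebras}

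In this section $\cC$, $X$ and $B$ are arbitrary, as in Subsection \ref{ss:nichols}. We need two general facts. Both adapt known arguments, and we give the proofs in the form required here.

\subsection{The zeros of the Hilbert series}
The known finite-dimensional Nichols algebras have Hilbert series that factor into cyclotomic polynomials; see \cite{LL}. The argument below is a braided version of Radford's formula for traces in terms of integrals \cite{Rad}.

\begin{proposition}\label{P:zeros}
If $B$ is finite, then $H(\theta)=0$, and every zero of $H$ is a root of unity.
\end{proposition}
\begin{proof}
For $s\in\C$ define $L_s\colon B\to B$ by
\[
L_s|_{B_n}=\sum_js^j\mu c^{-1}(\cS^{-1}\ot\id)\Delta_{j,n-j}.
\]
Let $B_d$ be the top component. We claim that
\begin{equation}\label{eq:rad}
L_s|_{B_d}=H(\theta s)\id .
\end{equation}
From $L_1=\eta\varepsilon$ and coassociativity we get
\[
(\mu\ot\id)(\id\ot c)(\Delta\ot\cS^{-1})c^{-1}\Delta=\eta\ot\id .
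\]
In the braided tensor product algebra $B\ot B$ this reads $1\ot b=\Delta(b')(\cS^{-1}b''\ot1)$, where $b'\ot b''=c^{-1}\Delta(b)$. Multiply on the left by $\Delta(B_d)$. As $B_dB_i=0$ for $i>0$, we obtain
\[
\Delta(B_d)(1\ot b)=\Delta(B_d)(\cS^{-1}b\ot1),
\]
an equality of morphisms $B_d\ot B\to B\ot B$. Put $\varphi=(\cS\ot\id)\Delta_{j,d-j}$. The component $B_d\ot B_j\to B_j\ot B_d$ of this equality gives $(\id\ot\mu)(\varphi\ot\id)=c_{B_d,B_j}$. By naturality,
\[
\id_{B_d\ot B_j}=(\mu\ot\id)(\id\ot c^{-1})(c^{-1}\ot\id)(\varphi\ot\id).
\]
Take the partial trace over the last factor. The partial trace of $c_{B_j,B_j}^{-1}$ is $\theta_{B_j}^{-1}$, and $\theta_{B_j}^{-1}\cS=\theta^{-j}\cS^{-1}$ by \eqref{eq:S2}. Therefore
\[
\dim(B_j)\id_{B_d}=\theta^{-j}\mu c^{-1}(\cS^{-1}\ot\id)\Delta_{j,d-j},
\]
which proves \eqref{eq:rad}. For $s=1$ it gives $H(\theta)=0$.

The algebra $B$, with coproduct $c^{-1}\Delta$ and antipode $\cS^{-1}$, is a Hopf algebra for the inverse braiding, and $X$ is primitive in it. It follows that
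\[
L_s\mu=\mu(\id-sc^{-1})(\id\ot L_s)\qquad\text{on }X\ot B_{n-1}.
\]
The map $\mu(\id-sc^{-1})$ is induced by $1-s\sigma_{n-1}^{-1}\cdots\sigma_1^{-1}$ on $X^{\ot n}$. The $n$-th power of this braid is $\theta^n\theta_{X^{\ot n}}^{-1}$, which has finite order. So if $s$ is not a root of unity, then $L_s$ is surjective on every $B_n$, by induction. By \eqref{eq:rad}, $H(\theta s)\neq0$.
\end{proof}

\subsection{The inverse of the Hilbert series}
Define classes $E_n$ in the Grothendieck ring of $\cC$ by
\[
\Big(\sum_n[B_n]x^n\Big)^{-1}=\sum_nE_nx^n .
\]
The next statement plays the role of the Casimir condition in Lie algebra homology. For defining relations it goes back to \cite{Fang}, and the description of the homology of $B$ in \cite{KS} explains it geometrically. Our proof uses the standard operators of cyclic homology \cite[Chapter 2]{Lo}.

\begin{proposition}\label{P:casimir}
If a simple object $W$ occurs in $E_n$, then $\theta_W=\theta^n$.
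\end{proposition}
\begin{proof}
Put $\bar B=\bigoplus_{n>0}B_n$. Let $\Theta$ act on any object $W$ of degree $n$ by $\theta^{-n}\theta_W$. For $k\geq1$ let
\[
\rho_k=c_{B,B^{\ot(k-1)}}(\cS^2\ot\id)\colon B^{\ot k}\to B^{\ot k},
\]
and let $\mu_i$ multiply the factors $i,i+1$. By \eqref{eq:S2} and $\cS^2\mu=\mu c^2(\cS^2\ot\cS^2)$,
\[
\rho_k^k=\Theta,\qquad\mu_i\rho_{k+1}=\rho_k\mu_{i+1}\quad(i<k),\qquad\mu_k\rho_{k+1}^2=\rho_k\mu_1 .
\]
On $B^{\ot(k+1)}$ put $b'=\sum_{i=1}^k(-1)^i\mu_i$ and $b=b'+\mu_k\rho_{k+1}$. With $\kappa_k=\rho_k+(-1)^k$, these identities give
\begin{equation}\label{eq:kappa}
b\kappa_{k+1}=-\kappa_kb' .
\end{equation}

Let $\delta_k\colon B^{\ot k}\to B^{\ot k}\ot B$ be the tensor product of $k$ regular right coactions. Put $\iota_k=(\id\ot\cS)\delta_k$ and $\iota_0=\eta$. We claim that
\begin{equation}\label{eq:faces}
\mu_i\iota_k=\iota_{k-1}\mu_i\quad(i<k),\qquad
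\mu_k\iota_k=\iota_{k-1}\ot\varepsilon,\qquad
\mu_k\rho_{k+1}\iota_k=\varepsilon\ot\iota_{k-1}.
\end{equation}
The first identity says that $\mu$ is a comodule map. Splitting off the last factor and using $\cS\mu=\mu c(\cS\ot\cS)$, we find
\[
\iota_k=\mu_{k+1}\big(\id^{\ot(k-1)}\ot((\id\ot\cS)\Delta\ot\id)c\big)(\iota_{k-1}\ot\id).
\]
So the second identity follows from $\mu(\id\ot\cS)\Delta=\eta\varepsilon$. For the third, put $r=\mu_kc_{B,B^{\ot k}}$, so that $r(\id\ot r)=r(\mu c\ot\id)$. Splitting off the first factor gives $\iota_k=(\id\ot r)((\id\ot\cS)\Delta\ot\iota_{k-1})$. Hence
\[
\mu_k\rho_{k+1}\iota_k=r\big(\mu c(\cS^2\ot\cS)\Delta\ot\iota_{k-1}\big),
\]
and $\mu c(\cS^2\ot\cS)\Delta=\cS\mu(\cS\ot\id)\Delta=\eta\varepsilon$. This proves \eqref{eq:faces}.

Thus $b\iota_k=\iota_{k-1}b'$ on $\bar B^{\ot k}$. Project this equation to $\bar B^{\ot k}$. After projection, $b$ kills every summand of $B^{\ot(k+1)}$ with a unit among its first $k$ factors, because the only two terms that remove this unit cancel. On $\bar B^{\ot k}\ot B_0$ it equals $\kappa_k$, and the component of $\iota_k$ in this summand is the identity. Denoting by $h_k$ the component of $\iota_k$ in $\bar B^{\ot(k+1)}$, we get
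\[
\kappa_k+bh_k=h_{k-1}b'\qquad\text{on }\bar B^{\ot k}.
\]
Since $((-1)^{k-1}\rho_k)^k=\Theta$, each $\kappa_k$ is invertible on an eigenspace of $\Theta$ with eigenvalue different from $1$. There \eqref{eq:kappa} yields
\[
\id=(\kappa_k^{-1}h_{k-1})b'+b'(\kappa_{k+1}^{-1}h_k).
\]
So this eigenspace of the bar complex $(\bar B^{\ot\bullet},b')$ is acyclic. The Euler characteristic of the bar complex in degree $n$ is $E_n$, and the claim follows.
\end{proof}

\section{Nichols algebras in the twisted sector}

From now on $B=\B(\Gamma,Q,q)$. We first show that finiteness passes to smaller groups. Then we treat two kinds of forms to which every case will be reduced: hyperbolic forms, and forms whose isotropic elements do not generate $\Gamma$.

\subsection{Change of the group}
If $I\subset\Gamma$ is a subgroup consisting of isotropic elements, then $Q$ induces a nondegenerate form $Q'$ on $\Gamma'=I^\perp/I$. We call $\Gamma'$ a \emph{reduction} of $\Gamma$. The following lemma is the braid group version of the condensation of Tambara--Yamagami categories in \cite{GLM1}.

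\begin{lemma}\label{L:red}
If $\B(\Gamma,Q,q)$ is finite, then so is $\B(\Gamma',Q',q)$. If $q$ is natural for $\Gamma$, it is natural for $\Gamma'$.
\end{lemma}
\begin{proof}
Let $n\ge3$. The monomials with all $a_i\in I$ form an abelian group. Let $e\in\mathcal A_n(\Gamma)$ be its averaging idempotent. By \eqref{eq:u} and \eqref{eq:sigma},
\[
\sigma_iu_{i\pm1}(b)\sigma_i^{-1}=Q(b)\,u_{i\pm1}(b)u_i(\mp b).
\]
So $\sigma_i$ normalizes this group and commutes with $e$. The assignment $u_i(a+I)\mapsto u_i(a)e$, for $a\in I^\perp$, defines a homomorphism $\mathcal A_n(\Gamma')\to e\mathcal A_n(\Gamma)e$. It is injective, since distinct monomials have images with disjoint supports.

For $a\notin I^\perp$ we have $eu_i(a)e=0$, and the Gauss sums satisfy $g=|I|g'$. Hence the homomorphism sends the braid operators of $\Gamma'$ to $\sigma_ie$, and the symmetrizer of $\Gamma'$ to $\Omega_ne$. This proves the first assertion. The second follows from $N=|I|^2|\Gamma'|$.
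\end{proof}

\subsection{Hyperbolic forms}
The form $Q$ is \emph{hyperbolic} if $\Gamma=\Lambda\times\widehat\Lambda$ and $Q(a,\phi)=\phi(a)$.

\begin{proposition}\label{P:hyp}
Let $Q$ be hyperbolic, with $\Lambda\ne0$, and let $q$ be natural. Then $B$ is finite if and only if $\Lambda=\Z_3$ and $q=-1$. In this case $H=1+3x+4x^2+3x^3+x^4$.
\end{proposition}
\begin{proof}
Let $u_i(a,\phi)$ act on the factors $i,i+1$ of $(\C\Lambda)^{\ot n}$ by
\[
[y]\ot[z]\mapsto\phi(y-z)\,[y+a]\ot[z+a].
\]
The relations \eqref{eq:u} hold, and all nontrivial monomials have trace $0$. So this is a faithful representation of $\mathcal A_n(\Gamma)$ that preserves traces. By \eqref{eq:sigma}, $\sigma_i$ acts by $[y]\ot[z]\mapsto q[2y-z]\ot[y]$. Hence $B$ has the same Hilbert series as the usual Nichols algebra of this braided vector space.

As $q^4=1$, the space $\C\Lambda$ is a Yetter--Drinfeld module over $\Lambda\rtimes\Z_4$, where the generator of $\Z_4$ acts on $\Lambda$ by $-1$. This group is solvable and not nilpotent, and the support is a conjugacy class that generates it. By \cite[Theorem 1.2]{AHV}, a module of this kind with finite-dimensional Nichols algebra belongs to an explicit list. The members of odd dimension, first classified in \cite{HMV}, are the affine racks $y\triangleright z=(1-t)y+tz$ on $\F_p$ with constant cocycle $-1$ and
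\[
(p,t)\in\{(3,2),(5,2),(5,3),(7,3),(7,5)\}.
\]
Only the first has $t=-1$. Its Nichols algebra is the Fomin--Kirillov algebra of dimension $12$ \cite{FK,MS}.
\end{proof}

\subsection{A factorization of the Hilbert series}
The components of $B$ of even degree lie over $\Gamma$, and those of odd degree lie over multiples of $m$. Thus
\[
H=A+\sqrt N\,C,\qquad A\in\Z[[x^2]],\quad C\in x\Z[[x^2]].
\]
In this subsection we assume:
\begin{itemize}
\item[$(*)$] $B$ is finite, the order of $q$ is prime to $N$, and the isotropic elements do not generate $\Gamma$.
\end{itemize}
The last condition holds whenever $\Gamma\neq0$ is cyclic or anisotropic.

\begin{proposition}\label{P:fact}
Assume $(*)$. There are $\alpha,\gamma\in\Z[x^2]$ with constant term $1$ and $\beta\in x\Z[x^2]$ such that, for $F=\alpha+\sqrt N\beta$, the following hold.
\begin{itemize}
\item[(1)] $H=\gamma\alpha F$ and $A=\gamma\alpha^2$.
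\item[(2)] The polynomials $\alpha(x)$, $F(x)$, $F(-x)$ are pairwise coprime, and their zeros are roots of unity. They have the same positive degree, and the same zeros with multiplicities modulo any prime dividing $N$.
\item[(3)] If $q$ is natural, then $P(x)=\gamma(x)F(x)F(-x)$ satisfies $P(\theta)=P(1)$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $n$ be even, and suppose that $a\in\Gamma$ occurs in the image of $E_n$ in the Grothendieck ring of $\cT$. By Proposition \ref{P:casimir} and (M1), $Q(a)^2\lambda^{n^2}=\theta^n$. The orders of $\lambda$ and $\theta$ are prime to $N$, so
\begin{equation}\label{eq:iso}
Q(a)=1\qquad\text{and}\qquad\theta^n=\lambda^{n^2}.
\end{equation}
Choose a nontrivial character $\psi$ of $\Gamma$ that is trivial on all isotropic elements. It extends to a ring homomorphism on the Grothendieck ring of $\cT$ with $\psi(m)=0$. By \eqref{eq:iso}, $\psi(E_n)=\dim E_n$ for even $n$, while $\psi(E_n)=0$ for odd $n$. So the polynomial $P=\sum_n\psi(B_n)x^n$ satisfies
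\begin{equation}\label{eq:unit}
\frac1{P(x)}=\frac12\Big(\frac1{H(x)}+\frac1{H(-x)}\Big)=\frac A{A^2-NC^2}.
\end{equation}

Write $C/A=\beta/\alpha$ in lowest terms with $\alpha(0)=1$. Then $\alpha$ is even and $\beta$ is odd and nonzero. By \eqref{eq:unit}, $P=A(\alpha^2-N\beta^2)/\alpha^2$, so $\alpha^2$ divides $A$. Put $\gamma=A/\alpha^2$. Then $C=\gamma\alpha\beta$ and $P=\gamma F(x)F(-x)$. Since $A(0)=1$, Gauss's lemma shows that $\alpha$, $\gamma$ and $\beta$ have integral coefficients. This proves (1).

In (2), coprimality follows from that of $\alpha$ and $\beta$, and the zeros are roots of unity by Proposition \ref{P:zeros}. The three polynomials have constant term $1$, so their leading coefficients are units. They are congruent modulo $\sqrt N$, which gives the rest of (2).

If $\lambda=1$, then by \eqref{eq:iso} the series $1/P$ involves only exponents $n$ with $\theta^n=1$. The same then holds for $P$, and (3) follows.
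\end{proof}

\begin{lemma}\label{L:square}
Under $(*)$, the order $N$ is not a square.
\end{lemma}
\begin{proof}
Suppose that it is. Then $\alpha(x)$, $F(x)$ and $F(-x)$ lie in $\Z[x]$. Fix a prime $p\mid N$ and work in $\overline{\QQ}_p$. Let $y$ be a root of unity of order prime to $p$ that is congruent to a zero of $\alpha$. Each of the three polynomials has the same number $D\geq1$ of zeros congruent to $y$.

Such a zero has the form $y\zeta$ with $\zeta$ of order $p^k$, and we call $k$ its level. Its distance $d_k$ from $y$ depends only on $k$, and $0=d_0<d_1<\cdots<1$. All numbers $y\zeta$ of a given level are conjugate over $\QQ$. By coprimality, each level therefore occurs in at most one of the three polynomials.

Let $k$ be the highest level that occurs, so $k\ge1$. Choose $z$ with $d_{k-1}<|z-y|<d_k$. At $z$, two of the polynomials have absolute value $|z-y|^D$, and the third has a strictly larger one. As $p$ is odd, this contradicts $F(z)+F(-z)=2\alpha(z)$.
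\end{proof}

\section{Classification results}

We now combine the results of Section 4, first for natural $q$ and then for rescaled braidings.

\subsection{Natural braidings}

\begin{proposition}\label{P:nat}
If $q$ is natural and the isotropic elements do not generate $\Gamma$, then $B$ is infinite.
\end{proposition}
\begin{proof}
Suppose that $B$ is finite, so that $(*)$ holds. By Lemma \ref{L:square}, $H(-1)$ is a Galois conjugate of $H(1)>0$. Hence $H(\pm1)\neq0$, and $P(1)\ne0$ by \eqref{eq:unit}. Since $H(\theta)=0$, we have $\theta\neq\pm1$. Since $P(\theta)=P(1)\neq0$, neither $\gamma$ nor $F$ vanishes at $\theta$. Thus $\alpha(\theta)=0$. By Proposition \ref{P:fact}(2), $F$ has a zero $\xi=\theta\zeta$ with $\zeta$ a root of unity of odd order.

Recall that $\theta^4=(-1)^{(N-1)/2}$. If $N\equiv1\pmod4$, then $\theta$ has order $4$ and $\sqrt N$ lies in the $N$-th cyclotomic field. If $N\equiv3\pmod4$, then $\theta$ has order $8$ and $\sqrt N$ lies in the $4N$-th cyclotomic field. In both cases some field automorphism sends $\theta$ to $-\theta$ and fixes $\sqrt N$ and $\zeta$. So $F(-\xi)=0$ as well. This contradicts the coprimality of $F(x)$ and $F(-x)$.
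\end{proof}

\begin{theorem}\label{T1}
Let $\Gamma\ne0$ be an abelian group of odd order with a nondegenerate quadratic form $Q$, and let $q$ be natural. Then $\B(\Gamma,Q,q)$ is finite if and only if $(\Gamma,Q)$ is the hyperbolic plane over $\F_3$ and $q=-1$. In that case it corresponds to the Fomin--Kirillov algebra of dimension $12$.
\end{theorem}
\begin{proof}
Sufficiency is part of Proposition \ref{P:hyp}. Suppose that $B$ is finite. By Lemma \ref{L:red} and Proposition \ref{P:nat}, every reduction of $\Gamma$ is generated by its isotropic elements. The reduction by a maximal isotropic subgroup is anisotropic, and is therefore $0$. Now $\Gamma$ is the orthogonal sum of its Sylow subgroups $\Gamma_p$, and orthogonal summands can be reduced separately. So each $\Gamma_p$ reduces to $0$, and each $\Gamma_p$ is a reduction of $\Gamma$.

Suppose that $\Gamma_p$ has exponent $p^k>p$. Since $p$ is odd, $\Gamma_p$ has an orthogonal summand $\Gamma_0$ that is cyclic of order $p^k$. Reduce its complement to an anisotropic group $\Gamma_1$, which has exponent at most $p$. The value of $Q$ on a generator of $\Gamma_0$ has order $p^k$. Hence all isotropic elements of $\Gamma_0\oplus\Gamma_1$ lie in $p\Gamma_0\oplus\Gamma_1$, a contradiction.

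So each $\Gamma_p$ is a quadratic space over $\F_p$ that reduces to $0$, that is, a sum of hyperbolic planes. Applying Lemma \ref{L:red} and Proposition \ref{P:hyp} to each nonzero $\Gamma_p$ finishes the proof.
\end{proof}

\subsection{Rescaled braidings}
Write $C/A=x-rx^3+\cdots$. In terms of the operators on $V$,
\begin{equation}\label{eq:r}
r=\rk(1+\sigma_1)-\rk\Omega_3 .
\end{equation}

\begin{lemma}\label{L:landau}
Assume $(*)$, and let $K=4.3768\ldots$ be the sharp constant in Landau's theorem. Then
\[
\Big|\frac N4-r\Big|\le\frac{K^2-N}{K\sqrt N}.
\]
\end{lemma}
\begin{proof}
Let $\pi$ be the universal covering of $\C\setminus\{\pm1\}$ by the unit disc, with $\pi(0)=0$ and $\pi'(0)>0$. It is odd, and $\pi'(0)=K$; see \cite{Hem}. Its local inverse $w(u)$ has the Schwarzian derivative $(u^2+3)/(2(u^2-1)^2)$ belonging to the three cusps $\pm1,\infty$. Evaluating at $0$ gives $Kw(u)=u+u^3/4+\cdots$.

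By Proposition \ref{P:fact}(2), the odd function $u=\sqrt N\beta/\alpha=\sqrt N\,C/A$ is holomorphic on the unit disc and omits $\pm1$. So it lifts through $\pi$ to an odd map from the disc to itself,
\[
h(x)=h_1x+h_3x^3+\cdots,\qquad h_1=\frac{\sqrt N}K,\quad h_3=\frac{\sqrt N}K\Big(\frac N4-r\Big).
\]
By Schwarz's lemma, $h(x)/x$ is a function of $x^2$ bounded by $1$. The Schwarz--Pick inequality for this function is $|h_3|\le1-h_1^2$, which is the claim.
\end{proof}

\begin{lemma}\label{L:r}
If $N\in\{11,13\}$ and the order of $q$ is prime to $N$, then $r\le2$.
\end{lemma}
\begin{proof}
Put $\tilde S=-\sigma_1\sigma_2\sigma_1$ and $\tilde U=\sigma_1\sigma_2$. By \eqref{eq:S}, the full twist $Z=\tilde S^2=\tilde U^3$ acts on $V^+$ and $V^-$ by opposite scalars. We bound the contribution of each of these spaces to \eqref{eq:r}. Note that $\ker(1+\sigma_1)$ is $\C f_0$ for $q=-1$, and is $0$ otherwise.

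On a space where $Z\ne1$, Proposition \ref{P:casimir} with $n=3$ says that $\rk\Omega_3$ equals $2\rk(1+\sigma_1)$ minus the dimension. So the contribution is the dimension of $\ker(1+\sigma_1)$ in this space.

Consider a space where $Z=1$, and let $e\le7$ be its dimension. We have
\[
\Omega_3=(1+\sigma_2+\sigma_1\sigma_2)(1+\sigma_1),\qquad
(1+\sigma_2+\sigma_1\sigma_2)\tilde U=(1+\tilde U+\tilde U^2)-(1+\tilde S).
\]
The contribution is thus at most the dimension of the space of $v$ with $(1+\tilde U+\tilde U^2)v=(1+\tilde S)v$. The common value is fixed by $\tilde U$ and $\tilde S$, hence by $-\sigma_1$. It is therefore $0$, because $f_0$ is not an eigenvector of $S$. So $v$ is orthogonal to the fixed spaces of $\tilde U$ and $\tilde S$, and these meet trivially. By Lemma \ref{L:tr}, the contribution is at most
\[
e-\frac{e+\tr\tilde S}2-\frac{e+2\operatorname{Re}\tr\tilde U}3
=\frac{e-3\tr\tilde S-4\operatorname{Re}\tr\tilde U}6\le\frac{14}6 .
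\]

This proves the lemma unless $q=-1$ and $Z\neq1$ on $V^+$, which forces $N=11$. Then $V^+$ contributes $1$. On $V^-$, of dimension $5$, the involution $\tilde S=S$ has determinant $(\det T_1)^3$. This number has odd order, so it is $1$. Hence $\tr\tilde S=1$, and $V^-$ contributes at most $(5-3+4)/6=1$.
\end{proof}

\begin{theorem}\label{T2}
Suppose that $\Gamma$ is not generated by its isotropic elements, for example that $\Gamma\neq0$ is cyclic or anisotropic. Let $q$ be a root of unity of order prime to $|\Gamma|$. If $\B(\Gamma,Q,q)$ is finite, then $\Gamma$ is $\Z_3$, $\Z_5$ or $\Z_7$.
\end{theorem}
\begin{proof}
The bound in Lemma \ref{L:landau} decreases with $N$. For $N=15$ it is less than $0.246$, whereas $|N/4-r|\ge1/4$ for odd $N$. So $N\le13$. For $N=11$ and $N=13$ the bound is less than $0.57$, which forces $r\ge3$, contrary to Lemma \ref{L:r}. Finally, $N=9$ is excluded by Lemma \ref{L:square}.
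\end{proof}

\subsection{A corollary}
A metaplectic category is a unitary modular category with the fusion rules of $SO(N)_2$, where $N>1$ is odd. By \cite{ACRW}, each of them is a category $\cM$ with $\Gamma=\Z_N$.

\begin{corollary}
Suppose that $(\Gamma,Q)$ is neither $0$ nor the hyperbolic plane over $\F_3$. Then every object of $\cM$ with finite Nichols algebra lies in the untwisted sector, and its braiding is of diagonal type. This applies to all metaplectic categories.
\end{corollary}
\begin{proof}
If $W$ contains $X_\pm$, then $\B(W)$ contains $\B(X_\pm)$, which is infinite by Theorem \ref{T1}. The untwisted sector has a braided tensor functor to $\Gamma$-graded vector spaces with braiding $\chi$.
\end{proof}

\section{A finite Nichols algebra over $\Z_7$}

In this section $\Gamma=\Z_7$, $q=-1$, and $Q(a)=\zeta^{a^2}$ with $\zeta$ any primitive seventh root of unity. Thus $\sigma_i=-T_i$ on $V$, $S^2=U^3=-\Pi$, and $\lambda^8=1$. We find three relations, bound the growth of the algebra defined by the first two, and then compute the Hilbert series.

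\subsection{The relations}
Let $Y_2=\ker(1+\sigma_1)\subset X^{\ot2}$. It is primitive and spanned by $f_0$.

On $V^-$ we have $S^2=U^3=1$ and $\det T_1=\zeta^{1+4+2}=1$. By Lemma \ref{L:tr}, the eigenvalues of $S$ on $V^-$ are $1,-1,-1$, and those of $U$ are the three cube roots of unity. Two planes in $V^-$ meet, so there is $v\ne0$ with
\begin{equation}\label{eq:v}
Sv=-v,\qquad(1+U+U^2)v=0 .
\end{equation}
Every solution of \eqref{eq:v} lies in $V^-$, and Lemma \ref{L:v} below shows that $v$ is unique up to a scalar. The equations involve only braid operators, so they define a simple subobject $Y_3\subset X^{\ot3}$ in $\cC$. In $T(X)$ we have $\Delta_{1,2}=1-T_1+U$ and $\Delta_{2,1}=S\Delta_{1,2}S^{-1}$. As $U^2v=T_1S^{-1}v=-T_1v$, both kill $v$. So $Y_3$ is primitive, and $B$ is a quotient of the Hopf algebra
\[
\tilde B=T(X)/(Y_2,Y_3).
\]

\begin{lemma}\label{L:Y}
There is an invertible primitive subobject $Y_4\subset\tilde B_4$, and the multiplication $Y_4\ot\tilde B\to\tilde B$ is injective.
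\end{lemma}
\begin{proof}
Identify the part of $X^{\ot4}$ of $\Gamma$-degree $0$ with $V$ by $f_af_{-a}\mapsto f_a$. There $\sigma_3=\sigma_1$, so
\[
\Delta_{1,3}=\Delta_{3,1}=(1+U)(1-T_1).
\]
Put $f=\sum_af_a$, the fixed vector of $T_2$. By \eqref{eq:shift}, the ideal $(Y_2,Y_3)$ meets this space in the span of $f_0$, $f$ and $v$.

On $V^+$, of dimension $4$, we have $U^3=-1$, and $\tr U=-1$ by Lemma \ref{L:tr}. So $\ker(1+U)$ is a plane in $V^+$, and it meets the hyperplane $(1-T_1)V^+$. Choose $y\in V^+$ with $0\ne(1-T_1)y\in\ker(1+U)$. We have $(1-T_1)f_0=0$, while
\[
(1+U)(1-T_1)f=f-Sf=f-7g^{-1}f_0\ne0 .
\]
Hence $y$ is not in the span of $f_0$ and $f$, and its image in $\tilde B_4$ is nonzero.

By coassociativity, $\Delta_{2,2}$ maps $\ker\Delta_{1,3}\cap\ker\Delta_{3,1}$ into $Y_2\ot Y_2$. So the image of this intersection in $\tilde B$ is primitive. It contains a simple subobject $Y=Y_4$ lying over $0\in\Gamma$. By (M1), $Y$ is invertible with self-braiding $\lambda^{16}=1$. The component of the iterated coproduct of $Y^k$ in $Y^{\ot k}$ is then multiplication by $k!$, so $Y^k\neq0$ for all $k$.

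The rest is the argument of Milnor and Moore \cite{MM}. Suppose that $Y^kW=0$ for some $k\ge1$ and some simple $W\subset\tilde B_n$, with $n$ minimal. By minimality $W\not\subset Y\tilde B$, so $W$ embeds in $\tilde B/Y\tilde B$. The component of $\Delta(Y^kW)$ in $\tilde B_{4k}\ot(\tilde B/Y\tilde B)_n$ is $Y^k\ot W\ne0$, a contradiction.
\end{proof}

\subsection{Reduction modulo 7}
We degenerate the group algebra of $\Z_7$ to a truncated polynomial algebra. A degeneration of this kind is used in \cite{HMV,AHV} to prove that Nichols algebras are infinite. Here it provides an upper bound.

Identify both $m\ot m$ and $V$ with $\C[t]/(t^7-1)$ by $f_a=t^a$. Let $\varpi^2=\zeta-1$, and let $\mathcal O$ be the valuation ring of $\QQ(\varpi)$ at the prime above $7$. Its uniformizer is $\varpi$, its residue field is $\F_7$, and $7$ and $g$ have valuations $12$ and $6$. Put $J=(t-1)/\varpi$. Expanding $(1+\varpi J)^7=1$ shows that $\mathcal L=\mathcal O[J]$ is a lattice of rank $7$, with
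\[
\mathcal L/\varpi\mathcal L=\F_7[J]/(J^7),\qquad\varpi^{-6}f\equiv J^6\pmod\varpi .
\]

\begin{lemma}\label{L:v}
The solution $v$ of \eqref{eq:v} is unique up to a scalar. It can be chosen in $\mathcal L$ with $v\equiv J-2J^5\pmod\varpi$.
\end{lemma}
\begin{proof}
Let $\tau$ be the ring automorphism $t\mapsto\zeta t$. Since $\tau(J)=J+\varpi t$, the operator $(\tau-1)/\varpi$ preserves $\mathcal L$ and reduces to $\partial=d/dJ$. Viewing $t$ and $J$ as multiplication operators, we have $T_1tT_1^{-1}=\zeta t\tau^2$ and $StS^{-1}=\tau^2$. So $T_1JT_1^{-1}$ and $SJS^{-1}$ preserve $\mathcal L$ and reduce to $J+2\partial$ and $2\partial$. Moreover $T_1(1)=1$ and $S(1)=g^{-1}f\equiv\nu J^6$ for some $\nu\in\F_7^\times$. Hence $T_1$ and $S$ preserve $\mathcal L$, and
\[
T_1(J^n)\equiv(J+2\partial)^n(1),\qquad S(J^n)\equiv\nu(2\partial)^n(J^6).
\]
The involution $\Pi$ reduces to $J\mapsto-J$, so $\mathcal L\cap V^-$ reduces to the span of $J,J^3,J^5$. The trace of $S$ there is $960\nu=\nu$, whence $\nu=-1$. Modulo $\varpi$ we obtain
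\[
\begin{aligned}
T_1&\colon\ J\mapsto J,&\quad J^3&\mapsto J^3-J,&\quad J^5&\mapsto J^5-J^3+4J,\\
S&\colon\ J\mapsto2J^5,& J^3&\mapsto-J^3,& J^5&\mapsto4J .
\end{aligned}
\]
The kernel of $1+S$ is spanned by $J-2J^5$ and $J^3$. On it $1+U+U^2$ equals $1-T_1+ST_1^{-1}$, which sends these two vectors to $0$ and $J-J^3+2J^5$. So the solutions of \eqref{eq:v} modulo $\varpi$ form the line spanned by $J-2J^5$. The solutions in $\mathcal L$ form a nonzero direct summand of $\mathcal L$, and the lemma follows.
\end{proof}

Write $t_1,t_2$ and $J_1,J_2$ for the variables on the two factors of $\mathcal L\ot\mathcal L$. By \eqref{eq:shift}, the even part of $\tilde B$ is the tensor algebra on $\C[t]/(t^7-1)$ modulo the generator $f_0$ and the quadratic relations
\[
f(t_1/t_2)\,\C[t_2],\qquad v(t_1/t_2)\,\C[t_2],\qquad v(t_2/t_1)\,\C[t_1].
\]
Note that $(t_1/t_2-1)/\varpi\equiv J_1-J_2$. Put $\delta=J_1-J_2$. Let $\tilde R$ be the $\F_7$-algebra with generators $z_0,\dots,z_6$ of degree $1$ and relations
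\begin{equation}\label{eq:rel}
z_0,\qquad\delta^6J_2^n,\qquad(\delta-2\delta^5)J_2^n,\qquad(\delta-2\delta^5)J_1^n\qquad(0\le n\le6),
\end{equation}
where $J_1^iJ_2^j$ stands for $z_iz_j$ and $J_1^7=J_2^7=0$. Take the $\mathcal O$-subalgebra of the even part of $\tilde B$ generated by $\mathcal L$, and let $R'$ be its reduction modulo $\varpi$. Then
\begin{equation}\label{eq:flat}
R'\text{ is a quotient of }\tilde R,\qquad\dim_{\F_7}R'_n=\dim\tilde B_{2n}.
\end{equation}

Since $\delta^7=0$, the second family in \eqref{eq:rel} spans all multiples of $\delta^6$. Subtracting the last two families therefore gives $z_1z_n+z_nz_1=0$. In particular $z_1^2=0$. Put $R=\tilde R/(z_1)$. The ideal $(z_1)=z_1\tilde R$ is a quotient of $R$ as a right module, with a shift of degree by $1$.

\begin{lemma}\label{L:R}
The homogeneous components of $R$ have dimensions $1,5,11,15,16,16,\dots$, and $R$ has no nonzero finite-dimensional graded right ideal.
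\end{lemma}
\begin{proof}
Put $e_k=z_{6-k}$ for $0\le k\le4$. Over $\F_7$ we have $\delta^6=\sum_{i=0}^6J_1^iJ_2^{6-i}$ and $\delta^5=\sum_{i=0}^5(6-i)J_1^iJ_2^{5-i}$. So $R$ has generators $e_0,\dots,e_4$ and relations
\[
\sum_{k+l=d}e_ke_l=0\quad(d\le6),\qquad\sum_{k+l=d}k\,e_ke_l=0\quad(d\le7).
\]
In particular $e_0^2=e_0e_1=0$ and $e_3e_4=e_4e_3$. Put $w_0=e_4^2$, $w_1=e_3e_4$ and $e=\sum_ke_ks^k\in R[s]$, and let $e'$ be the derivative of $e$. The relations read
\[
e^2=(2w_1+w_0s)s^7,\qquad e'e=ee'=4w_0s^7 .
\]
From $(ee')e=e(e'e)$ we see that $w_0$ is central. Then $e^2e=ee^2$ shows that $w_1$ is central. Finally, $(e'e)e=e'e^2$ gives
\begin{equation}\label{eq:move}
(4-k)\,w_0e_k=2(k+1)\,w_1e_{k+1}\qquad(0\le k\le3).
\end{equation}

Let $\mathfrak a=(w_0,w_1)$, and give $e_k$ the weight $4-k$. The ideal $\mathfrak a$ is spanned by the products of $w_0$ or $w_1$ with words in the $e_k$. By centrality, \eqref{eq:move} can be applied to any letter of such a word. So all these products of a given degree and weight are nonzero multiples of one another. In degrees $2$ and $3$ the possible weights are $0,1$ and $0,\dots,5$. In degree at least $4$, a product of weight at least $7$ can be rewritten so that it contains $e_0e_1$ or $e_0^2$, and hence vanishes.

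The assignment $e\mapsto w(s+u)^4$ defines a homomorphism $R\to\F_7[w,u]/(u^7)$. It sends a word of degree $n$ and weight $j$ to a nonzero scalar times $w^nu^j$. So it is injective on $\mathfrak a$. Consequently $\mathfrak a$ has dimensions $0,0,2,6,7,7,\dots$, and right multiplication by $e_4$ is injective on it.

The algebra $R/\mathfrak a$ is defined by $e^2=e'e=0$. Evaluate a linear form on its component of degree $n\ge2$ at $e(s_1)\cdots e(s_n)$. This identifies the dual space with the polynomials of degree at most $4$ in each $s_i$ that are divisible by every $(s_i-s_{i+1})^2$. These are the polynomials
\[
\phi(s_1,s_n)\prod_{i<n}(s_i-s_{i+1})^2,
\]
with $\phi$ of degree at most $2$ in each variable. So $R/\mathfrak a$ has dimensions $1,5,9,9,\dots$. For every $n\geq0$, the coefficients with respect to $s_{n+1}$ of the polynomials for degree $n+1$ span the dual space for degree $n$. Hence no nonzero element of $R/\mathfrak a$ is killed on the right by all $e_k$. Both assertions follow.
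\end{proof}

\subsection{The Hilbert series}

\begin{theorem}\label{T3}
For every nondegenerate quadratic form $Q$ on $\Z_7$, the Nichols algebra $\B(\Z_7,Q,-1)$ is finite. It is defined by the relations $Y_2$, $Y_3$ and $Y_4$, its Hilbert series is
\[
H(x)=(1+x^2)^3\big((1+x^2)^3+\sqrt7\,x(1+x^2+x^4)\big),
\]
and its dimension is $64+24\sqrt7$.
\end{theorem}
\begin{proof}
Put $a_n=\dim B_{2n}$ and $\tilde a_n=\dim\tilde B_{2n}$. By Lemma \ref{L:R} and \eqref{eq:flat}, we have coefficientwise
\begin{equation}\label{eq:upper}
\sum_n\tilde a_nx^{2n}\le\sum_n\dim(\tilde R_n)x^{2n}\le\frac{(1+x^2)^5}{1-x^2}.
\end{equation}
In particular $\tilde a_n\le32$. The primitive object $Y_4$ vanishes in $B$, so $B$ is a quotient of $\tilde B/Y_4\tilde B$. Lemma \ref{L:Y} gives
\begin{equation}\label{eq:diff}
a_n\le\tilde a_n-\tilde a_{n-2},\qquad\text{hence}\qquad a_0+\dots+a_n\le\tilde a_n+\tilde a_{n-1}\le64 .
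\end{equation}
So $B_{2n}=0$ for some $n$. Therefore $B$ is finite, and $A(1)\le64$.

Now $(*)$ holds, and Proposition \ref{P:fact} applies. The polynomials $F(x)$ and $F(-x)$ are coprime and Galois conjugate. So $F(x)F(-x)$ is a product of cyclotomic polynomials $\Phi_n$ that are reducible over $\QQ(\sqrt7)$. For these $28\mid n$, and thus $\Phi_n(1)=1$. It follows that
\[
\alpha(1)^2-7\beta(1)^2=1 .
\]
Here $\beta(1)\ne0$, because $C(1)>0$. The fundamental solution of this Pell equation is $(8,3)$. Hence $|\alpha(1)|\ge8$, and $A(1)=\gamma(1)\alpha(1)^2\ge64$.

We conclude that $A(1)=64$. By \eqref{eq:diff}, $a_n=\tilde a_n-\tilde a_{n-2}$ for all $n$, and $\tilde a_n=32$ for large $n$. So the surjections $R\to z_1\tilde R$ and $\tilde R\to R'$ have finite-dimensional kernels. The first kernel is zero by Lemma \ref{L:R}. Then $\tilde R$ is an extension of $R$ by $R$ as a right module, so the second kernel is zero too. Thus equality holds in \eqref{eq:upper}, and
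\[
A=(1-x^4)\,\frac{(1+x^2)^5}{1-x^2}=(1+x^2)^6 .
\]
From $A=\gamma\alpha^2$ and $|\alpha(1)|\geq8$ we get $\alpha=(1+x^2)^3$ and $\gamma=1$. So $F$ has degree $6$, and $F(x)F(-x)=\Phi_{28}$. The classical Aurifeuillian identity
\[
\Phi_{28}(x)=(1+x^2)^6-7x^2(1+x^2+x^4)^2
\]
exhibits the two irreducible factors of $\Phi_{28}$ over $\QQ(\sqrt7)$. As $F=1+\sqrt7\,x+\cdots$, the formula for $H$ follows.

Finally, the Hopf algebra $\tilde B/(Y_4)$ lies between $\tilde B/Y_4\tilde B$ and $B$. So it agrees with $B$ in even degrees and is finite. The kernel of its map to $B$ lies in odd degrees, and is therefore killed by right multiplication with $X$. An object of odd degree is never invertible, so the kernel is zero by Lemma \ref{L:int}.
\end{proof}

\begin{remark}
Theorem \ref{T3} shows that the bound $7$ in Theorem \ref{T2} is sharp. The modules over $\B(\Z_7,Q,-1)$ in $\cC$ form a nonsemisimple finite tensor category. Since the dimension of this algebra is irrational, it cannot be realized by Yetter--Drinfeld modules over a finite group, with or without a $3$-cocycle.

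We have not determined all $q$ that give a finite algebra for $N=3,5,7$. Scalars $q$ whose order has a common factor with $N$, and the twisted sectors of isometries other than $-1$, are not treated here.
\end{remark}

\end{document}
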